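\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the central limit theorem for\\
binary sum-of-digits correlation measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_2$ be the binary sum of digits and let $\mu_a(d)$ be the density of the
integers $m$ with $s_2(m+a)-s_2(m)=d$. Emme and Hubert proved that $\mu_a$ is
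asymptotically normal when the digits of $a$ are read from a generic point of an
ergodic measure on $\{0,1\}^\N$. We give a short, self-contained proof. Each
digit which changes in the addition $m+a$ contributes a fair sign to
$s_2(m+a)-s_2(m)$, so it is enough to show that the number of such digits is
close to its mean. This follows from Chebyshev's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

This paper deals with the effect of adding a fixed integer on the binary sum of
digits. For $m$ in $\N=\{0,1,2,\dots\}$, let $s_2(m)$ be the number of ones in
the binary expansion of $m$, and put
$$
\forall (a,d)\in\N\times\Z,\quad
\mathcal{E}_{a,d}:=\{m\in\N,\ s_2(m+a)-s_2(m)=d\}.
$$

\begin{definition}
The \emph{correlation measure} of $a$ is the probability measure on $\Z$ given by
$$
\mu_a(d):=\lim_{N\to+\infty}\frac1N
\left|\mathcal{E}_{a,d}\cap\{0,\dots,N-1\}\right|.
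$$
\end{definition}

The existence of these densities goes back to B\'esineau \cite{Bes}, and it is
proved again in Lemma~\ref{l.law}. Much of the interest in them comes from
Cusick's conjecture that $\mu_a(\N)>\frac12$, for which we refer to \cite{SW}
and to the recent preprint of Cheng \cite{Che}.

Emme and Prikhod'ko \cite{EP} estimated the variance of $\mu_a$. Emme and Hubert
then obtained a central limit theorem, first when the digits of $a$ are drawn
from the symmetric Bernoulli measure \cite{EH1}, and next for an arbitrary
ergodic measure \cite{EH2}. They expand a product of matrices and find the
asymptotics of every moment.

Two later papers give asymptotic normality, with error terms, whenever the number
of blocks of ones in $a$ tends to infinity. Spiegelhofer and Wallner \cite{SW}
prove a local limit theorem. They derive recurrences for the cumulants of
$\mu_a$, bound their increments, and control an approximation of the
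characteristic function by induction on the digits. Hosten, Janvresse and de la
Rue \cite{HJR} treat every base. They estimate the variance by a recurrence,
construct a $\phi$-mixing process, and apply a normal approximation theorem of
Sunklodas. In both cases, a separate computation of the variance is needed to
recover the normalisation of \cite{EH2}.

The work closest to ours is that of Tar\l{}owski \cite{Tar}. Writing
$\mu_a=\mu_1*P_a$, he represents $P_a$ as the law of a simple random walk stopped
at a time defined by a recursively grown tree, and he notes that the variance of
$P_a$ is the mean of this time. For the central limit theorem he refers to
\cite{HJR,SW}. We use a representation of the same kind, read directly from the
addition on the probability space of \cite{HJR}. The duration of the walk is then
the number of digits which change. Our contribution is to observe that one
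elementary formula, Equation~\eqref{e.key}, gives both the mean and the
concentration of this number, and that these two facts suffice.

\subsection{Result}

Let $\sigma$ be the left shift on $\{0,1\}^\N$. For $X$ in $\{0,1\}^\N$, put
$a_X(n)=\sum_{k=0}^nX_k2^k$. A point $X$ is \emph{generic} for a probability
measure $\nu$ if the averages of every continuous function along the orbit of $X$
converge to its $\nu$-integral. If $\nu$ is invariant and ergodic, then
$\nu$-almost every point is generic, by Birkhoff's theorem. We prove the main
theorem of \cite{EH2}.

\begin{theorem}[Emme--Hubert]\label{t.main}
Let $\nu$ be an ergodic $\sigma$-invariant probability measure on $\{0,1\}^\N$
which is neither $\delta_{0^\infty}$ nor $\delta_{1^\infty}$, and set
$$
\mathcal{F}_r=\nu\left(\{X,\ X_0\neq X_r\}\right),\qquad
V_\nu=\sum_{r=1}^{\infty}\frac{\mathcal{F}_r}{2^r}.
$$
Then $V_\nu>0$ and, for every point $X$ which is generic for $\nu$,
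$$
\widetilde\mu_{X,n}:=\sum_{d\in\Z}\mu_{a_X(n)}(d)\,\delta_{d/\sqrt{V_\nu n}}
\ \underset{n\to+\infty}{\overset{weak}{\longrightarrow}}\ \mathcal{N}(0,1).
$$
\end{theorem}

\begin{remark}\label{r.general}
As in \cite{EH2}, the measure $\nu$ can be dispensed with. Suppose only that, for
each $r\geq1$, the set $\{k,\ X_k\neq X_{k+r}\}$ has a density $\mathcal{F}_r$,
and that $V=\sum_{r\geq1}2^{-r}\mathcal{F}_r$ is positive. We shall see that the
conclusion then holds with $V$ in place of $V_\nu$.
\end{remark}

\subsection{Outline of the paper}

In Section~\ref{s.addition} we write $\mu_a$ as the law of a sum of $T$ signs,
where $T$ is the number of digits changed by the addition, and we show that
$\mathrm{Var}(T)\leq3\,\E[T]$. In Section~\ref{s.variance} we check that $\E[T]$
is a Birkhoff sum up to a bounded error. In Section~\ref{s.limit} we conclude,
using the fact that each sign contributes a factor $\cos\theta$ to the
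characteristic function.

We need no recurrence on $a$, no matrices, no moments or cumulants beyond the
second, and no limit theorem for mixing sequences or martingales. Apart from
Birkhoff's theorem, the tools are Chebyshev's inequality, bounded convergence and
L\'evy's continuity theorem.

\section{The measures $\mu_a$ and binary addition}\label{s.addition}

In this section $a=\sum_{k\geq0}a_k2^k$ is a fixed integer written in base $2$.
We put $a_k=0$ for $k<0$.

\subsection{A sum of random signs}

Let $\omega_0,\omega_1,\dots$ be independent and uniform in $\{0,1\}$, and let
$\G_k$ be the $\sigma$-algebra generated by $\omega_0,\dots,\omega_{k-1}$. We
view $\omega$ as a sequence of binary digits and add $a$ to it in the usual way.
The carry $c_k$ entering position $k$ is given by
\begin{equation}\label{e.carry}
c_0=0,\qquad
c_{k+1}=\begin{cases}
a_k&\text{if }\omega_k=a_k,\\
c_k&\text{if }\omega_k\neq a_k.
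\end{cases}
\end{equation}
The digit of the sum at position $k$ is $\omega_k+a_k+c_k \bmod 2$. It differs
from $\omega_k$ exactly when $c_k\neq a_k$, and the difference is then
$1-2\omega_k$. So we define
$$
\xi_k=|a_k-c_k|,\qquad \eps_k=1-2\omega_k,\qquad
T=\sum_{k\geq0}\xi_k,\qquad D=\sum_{k\geq0}\xi_k\eps_k .
$$
Thus $T$ is the number of digits which change, and $D=s_2(m+a)-s_2(m)$ when
$\omega$ is the digit sequence of an integer $m$. The point of this notation is
that \emph{$\xi_k$ is $\G_k$-measurable, whereas $\eps_k$ is a fair sign
independent of $\G_k$}.

The next lemma is known \cite[Section 2]{HJR}. We include a direct proof.

\begin{lemma}\label{l.law}
The number $T$ is almost surely finite, and the law of $D$ is $\mu_a$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $a<2^\ell$ and let $L>\ell$. If $c_L=0$, then $\xi_k=0$ for
all $k\geq L$. If $c_L=1$, then $\omega_\ell=\dots=\omega_{L-1}=1$ by
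\eqref{e.carry}. Hence $\PP(c_L=1)\leq2^{\ell-L}$, and $T$ is almost surely
finite.

The events $\{D=d,\ c_L=0\}$ and $\{c_L=1\}$ depend only on the first $L$ digits.
The integers whose digits satisfy such an event form a union of classes modulo
$2^L$, whose density is the probability of the event. So the lower and upper
densities of $\mathcal{E}_{a,d}$, as well as $\PP(D=d)$, lie between
$\PP(D=d,\ c_L=0)$ and $\PP(D=d,\ c_L=0)+2^{\ell-L}$. Now let $L\to+\infty$.
\end{proof}

\subsection{The number of digits which change}

Define
$$
v(a):=\sum_{r\geq1}\frac1{2^r}\sum_{k\geq0}|a_k-a_{k-r}|.
$$
This is finite, since each inner sum is at most $2s_2(a)$.

\begin{lemma}\label{l.T}
We have $\E[T]=v(a)$ and $\mathrm{Var}(T)\leq3v(a)$.
\end{lemma}

\begin{proof}
Let $0\leq j\leq k$. Inspect the positions $k-1,k-2,\dots,j$ in this order, and
stop at the first one where the digits of $\omega$ and $a$ agree. For
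$1\leq r\leq k-j$, we stop at $k-r$ with probability $2^{-r}$, and then
$c_k=a_{k-r}$ by \eqref{e.carry}. With probability $2^{-(k-j)}$ there is no
agreement, and then $c_k=c_j$. The inspection is independent of $\G_j$, so
\begin{equation}\label{e.key}
\E[\xi_k\mid\G_j]
=\sum_{r=1}^{k-j}\frac{|a_k-a_{k-r}|}{2^r}+\frac{|a_k-c_j|}{2^{k-j}}.
\end{equation}

Take first $j=0$. Since $c_0=0=a_{k-r}$ for $r>k$, and
$2^{-k}=\sum_{r>k}2^{-r}$, we get
$$
p_k:=\E[\xi_k]=\sum_{r\geq1}\frac{|a_k-a_{k-r}|}{2^r}.
$$
Summing over $k$ gives $\E[T]=v(a)$.

For $j<k$, Equation~\eqref{e.key} now shows that
$\E[\xi_k\mid\G_j]\leq p_k+2^{j-k}$. As $\xi_j$ is non-negative and
$\G_j$-measurable, $\E[\xi_j\xi_k]\leq p_j(p_k+2^{j-k})$. Therefore
\[
\E[T^2]\leq\sum_kp_k+2\sum_{j<k}p_jp_k+2\sum_jp_j\sum_{k>j}2^{j-k}
\leq v(a)+v(a)^2+2v(a).\qedhere
\]
\end{proof}

\section{Computing the asymptotic variance}\label{s.variance}

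Consider the function
$$
f(X)=\sum_{r\geq1}\frac{|X_0-X_r|}{2^r}
$$
on $\{0,1\}^\N$. The series converges uniformly, so $f$ is continuous and
$\int f\,d\nu=V_\nu$.

\begin{lemma}\label{l.birkhoff}
For every $X$ in $\{0,1\}^\N$ and every $n$ in $\N$,
$$
\left|v(a_X(n))-\sum_{k=0}^nf(\sigma^kX)\right|\leq4.
$$
\end{lemma}

\begin{proof}
Let $a=a_X(n)$. The coefficients of $2^{-r}$ in the two expressions are
$$
\sum_{k=-r}^{n}|a_k-a_{k+r}|\qquad\text{and}\qquad\sum_{k=0}^n|X_k-X_{k+r}|.
$$
Their terms agree for $0\leq k\leq n-r$. There are at most $2r$ other indices,
and each contributes at most $1$ to the difference. Finally,
$\sum_{r\geq1}2r\,2^{-r}=4$.
\end{proof}

\section{Computing the limit law}\label{s.limit}

\subsection{The characteristic function}

We now pass from the concentration of $T$ to the normality of $D$. The device is
classical. Equation~\eqref{e.wald} below is Wald's identity \cite{Wal}, and
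truncated products of mean one are a standard way of proving martingale central
limit theorems (see \cite{McL} and \cite[Section 35]{Bil}). For signs the
argument takes a few lines, which we give in full.

\begin{proposition}\label{p.clt}
Along any sequence of integers $a$ such that $v(a)\to+\infty$, the variable
$D/\sqrt{v(a)}$ converges in law to $\mathcal{N}(0,1)$.
\end{proposition}

\begin{proof}
Write $v=v(a)$. By Lemma~\ref{l.T} and Chebyshev's inequality, $T/v\to1$ in
probability. In order to deal with bounded quantities, put $\xi'_k=\xi_k$ if
$\xi_0+\dots+\xi_k\leq2v$ and $\xi'_k=0$ otherwise, and let
$$
T'=\sum_{k\geq0}\xi'_k,\qquad D'=\sum_{k\geq0}\xi'_k\eps_k.
$$
Then $0\leq T'\leq2v$, and $(D',T')=(D,T)$ unless $T>2v$. Hence
$\PP(D'\neq D)\to0$, and $T'/v\to1$ in probability.

Fix $t$ in $\R$ and put $\theta=t/\sqrt v$, where $v$ is large enough that
$\cos\theta>0$. The variable $\xi'_k$ takes its values in $\{0,1\}$ and is
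$\G_k$-measurable, while $\eps_k$ is a fair sign independent of $\G_k$. So
$$
\E\left[e^{i\theta\xi'_k\eps_k}(\cos\theta)^{-\xi'_k}\ \middle|\ \G_k\right]=1.
$$
By successive conditioning, the product
$\prod_{k<L}e^{i\theta\xi'_k\eps_k}(\cos\theta)^{-\xi'_k}$ has mean $1$ for every
$L$. Its modulus is at most $(\cos\theta)^{-2v}$, so letting $L\to+\infty$ with
$a$ fixed gives
\begin{equation}\label{e.wald}
\E\left[e^{i\theta D'}(\cos\theta)^{-T'}\right]=1.
\end{equation}

Now let $v\to+\infty$. We have $(\cos\theta)^{-v}\to e^{t^2/2}$, while $T'/v$
stays in $[0,2]$ and tends to $1$ in probability. Thus $(\cos\theta)^{-T'}$ is
uniformly bounded and tends to $e^{t^2/2}$ in probability. By \eqref{e.wald} and
bounded convergence,
$$
\left|e^{t^2/2}\,\E\left[e^{i\theta D'}\right]-1\right|
\leq\E\left|e^{t^2/2}-(\cos\theta)^{-T'}\right|\longrightarrow0.
$$
Since $\PP(D'\neq D)\to0$, we get $\E[e^{itD/\sqrt v}]\to e^{-t^2/2}$, and
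L\'evy's continuity theorem applies.
\end{proof}

\begin{remark}
The variables $\xi_k\eps_k$ are centred and orthogonal, so $\mu_a$ has mean $0$
and variance $\E[T]=v(a)$. Moreover, the term $r=1$ of $v(a)$ is the number of
blocks of ones in $a$. Hence Proposition~\ref{p.clt} also gives the binary case
of \cite[Theorem 1.3]{HJR}, namely asymptotic normality as the number of blocks
tends to infinity. It does not give the error terms of \cite{HJR,SW}.
\end{remark}

\subsection{Proof of Theorem~\ref{t.main}}

If $V_\nu=0$, then $\mathcal{F}_1=0$. By invariance, $\nu$ is then carried by the
two fixed points $0^\infty$ and $1^\infty$, and by ergodicity it is one of the two
excluded measures. So $V_\nu>0$.

Let $X$ be generic for $\nu$. Since $f$ is continuous, Lemma~\ref{l.birkhoff}
gives
\begin{equation}\label{e.limit}
\lim_{n\to+\infty}\frac{v(a_X(n))}{n}=\int f\,d\nu=V_\nu.
\end{equation}
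Take $a=a_X(n)$. By Lemma~\ref{l.law}, the measure $\widetilde\mu_{X,n}$ is the
law of
$$
\frac{D}{\sqrt{V_\nu n}}=\sqrt{\frac{v(a)}{V_\nu n}}\cdot\frac{D}{\sqrt{v(a)}}.
$$
The first factor tends to $1$ by \eqref{e.limit}, and the second converges in law
to $\mathcal{N}(0,1)$ by Proposition~\ref{p.clt}. This proves the theorem.

Under the hypothesis of Remark~\ref{r.general}, the averages of $f$ along the
orbit of $X$ tend to $V$, because the series defining $f$ converges uniformly.
So $v(a_X(n))/n\to V$, and the same argument applies. \qed

\end{document}
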